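\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{tcolorbox}

\newcommand{\cro}{\operatorname{cr}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\X}{\mathcal X}
\newcommand{\Sy}{\mathcal S}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1}.\enspace{\em #2}\par\smallskip}
\newtcolorbox{defbox}[1]{colback=gray!4,colframe=gray!50,colbacktitle=gray!22,coltitle=black,boxrule=0.6pt,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[A short proof of Harary--Hill for rotation systems]{The Harary--Hill conjecture and its extension to rotation systems: a short proof}
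\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
OpenAI recently proved the Harary--Hill conjecture, which gives a formula $Z(n)$ for the crossing number of $K_n$. Salazar then showed, more generally, that a rotation system of $K_n$ has at least $Z(n)$ non-plane subsystems of size four, if the non-realizable ones are counted three times. We give a short, self-contained proof of Salazar's theorem, and hence of the conjecture. The earlier proofs have two difficult parts: an identity for pairs of cycles, and a ``detector lemma'' on polynomials in two variables. We write the sign of a pair of edges as a sum of functions of three vertices, which makes the identity immediate. We replace the detector lemma by one explicit product of linear factors.
\end{abstract}

\subjclass[2020]{05C10, 05C62}
\keywords{crossing number, Harary--Hill conjecture, rotation system, polynomial method}

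\maketitle

\section{Introduction}

A {\em drawing} of a graph places the vertices at distinct points of the plane, and joins the ends of each edge by a simple arc that avoids the other vertices. Two arcs may meet only finitely often, at common ends or at proper crossings. The drawing is {\em simple} if any two edges meet at most once and no three pass through the same crossing. The {\em crossing number} $\cro(G)$ is the least number of crossings in a drawing of $G$. Some simple drawing always attains it~\cite{Schaefer}, so from now on ``drawing'' means ``simple drawing''.

\subsection{The Harary--Hill conjecture and the purpose of this paper}

Hill found drawings of $K_n$ with
\[
Z(n):=\frac14\fl{\frac n2}\fl{\frac{n-1}2}\fl{\frac{n-2}2}\fl{\frac{n-3}2}
\]
crossings, and these were conjectured to be optimal~\cite{Guy,HH}.

\begin{conjecture}[Harary--Hill]\label{con:hill}
$\cro(K_n)=Z(n)$ for all $n\ge3$.
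\end{conjecture}

OpenAI~\cite{OpenAI} made a proof public in October 2026. Salazar~\cite{Salazar} adapted it to obtain a stronger, purely combinatorial theorem. Our purpose is to give a much simpler proof of that theorem.

\subsection{The main result}

For a rotation system $\Pi$, let $\boxtimes(\Pi)$ count the subsystems of size four that come from a drawing of $K_4$ with one crossing, and let $\nr(\Pi)$ count those that come from no drawing. Section~\ref{sec:rot} recalls the definitions.

\begin{theorem}[Salazar~\cite{Salazar}. Implies Conjecture~\ref{con:hill}]\label{thm:main}
For all $n\ge3$, every rotation system $\Pi$ of $K_n$ satisfies
\[
\boxtimes(\Pi)+3\nr(\Pi)\ge Z(n).
\]
\end{theorem}

\subsection{Background and earlier proofs}

Before~\cite{OpenAI}, the conjecture was known for $n\le14$~\cite{Aichholzer} and for special classes, such as $2$-page drawings~\cite{TwoPage}. A detailed history can be found in~\cite{Salazar}.

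We know of three reworkings of OpenAI's proof: by Balko~\cite{Balko}, by Salazar~\cite{Salazar}, and by Schaefer and \v{S}tefankovi\v{c}~\cite{SS}, who extend it to the independent odd crossing number. We regard Balko's as the simplest, although it treats only drawings. All four proofs evaluate polynomials in four variables at pairs of edges, and all rest on the following two results.

The first is a {\em cycle identity}, in the spirit of Tutte~\cite{Tutte}, which balances the signed crossings of two cycles against the rotations at their common vertices. In~\cite{OpenAI,Balko,SS} it is proved topologically. In~\cite{Salazar} it is derived from a description of all antisymmetric bilinear forms on the cycle space.

The second is a {\em detector lemma}, which says that a certain pairing of bivariate polynomials, built from the rotation at one vertex, is nondegenerate. In~\cite{OpenAI,Balko,Salazar} it is deduced from an interpolation theorem for two triangular grids, itself proved by induction. In~\cite{SS} a harder version in characteristic two is needed.

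\subsubsection{What is new}
We dispense with the proofs of both results. First, we define the sign of a pair of edges by a formula in which every term omits one of the four endvertices. The identity we need then follows by summing over the omitted vertex (Lemma~\ref{lem:id}). Second, we choose two vertices that are as close as possible in a rotation, subject to a nonvanishing condition. For this choice an explicit product of linear factors reduces the identity to a single nonzero term (Section~\ref{sec:zero}). No cycle space, bilinear form or interpolation theorem remains.

\subsubsection{What is borrowed}
The polynomial framework is due to OpenAI~\cite{OpenAI}. This includes the space $\Sy$, the weights (up to scaling), the multiplier $L$, the factors of $H$ other than $A$ and $D$, and the ideas of cancelling a difference of variables and of shifting the rotation signs by a constant. On four distinct vertices our sign is $-4$ times that of Salazar~\cite{Salazar}, who credits the underlying insight to Sullivan. The sum of squares in Section~\ref{sec:exists} is Balko's~\cite{Balko}. Balko also ends his proof of the detector lemma with a one-term sum, which he obtains from the interpolation theorem. Isolating one term of a weighted sum over a grid is a familiar use of the Combinatorial Nullstellensatz~\cite{Alon,KP}.

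\section{Rotation systems and the main result}\label{sec:rot}

\subsection{Rotation systems and quads}

The vertex set of $K_n$ is $[n]=\{1,\dots,n\}$.

\begin{defbox}{Rotation systems, subsystems and quads}
A {\em rotation system} $\Pi$ gives each vertex $a$ a cyclic order $\pi(a)$ of the other vertices, its {\em rotation}. It is {\em realizable} if in some drawing the edges leave every vertex $a$ counterclockwise in the order $\pi(a)$.

\smallskip
Restricting these orders to a set of vertices gives a {\em subsystem}. A {\em quad} is a subsystem on four vertices.
\end{defbox}

The only topological input to Theorem~\ref{thm:main} is the following classical fact (see~\cite[Figure~1]{BS}, and also~\cite[Observation~14]{Kyncl}).

\begin{observation}\label{obs:k4}
Up to relabelling and homeomorphisms of the sphere, $K_4$ has two drawings: a triangle with a vertex inside, which has no crossings, and a square with its diagonals, which has one.
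\end{observation}

\subsection{From rotation systems to drawings}

\begin{corollary}\label{cor:hill}
Conjecture~\ref{con:hill} is true.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hill}]
If $\Pi$ comes from a drawing of $K_n$, then $\nr(\Pi)=0$. Each of the $\boxtimes(\Pi)$ quads with a crossing gives a different crossing of the drawing, so $\cro(K_n)\ge Z(n)$ by Theorem~\ref{thm:main}. Hill's drawings give the reverse inequality.
\end{proof}

\subsection{Settings for the proof}\label{sub:settings}

Theorem~\ref{thm:main} is trivial for $n\le4$, where $Z(n)=0$. If $n\ge6$ is even, then each quad lies in $n-4$ of the $n$ subsystems of size $n-1$. Adding up the theorem for these subsystems gives
\[
(n-4)\bigl(\boxtimes(\Pi)+3\nr(\Pi)\bigr)\ge nZ(n-1)=(n-4)Z(n).
\]
So only odd $n\ge 5$ needs to be considered.

\begin{defbox}{Standing assumptions}
We fix a rotation system $\Pi$ of $K_n$, where $n=2r+1$ and $r\ge2$. Thus $Z(n)=\binom r2^2$. Polynomials are real, and their variables $a,b,c,d$ will be evaluated at vertices.
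\end{defbox}

\section{Reducing Theorem~\ref{thm:main} to two propositions}\label{sec:reduce}

\subsection{Signs and active pairs}

Write each rotation as a list, starting at any of its elements.

\begin{defbox}{The sign of a tuple}
Let $\tau_a(b,c)$ be $+1$ if $b$ precedes $c$ in the list $\pi(a)$, $-1$ if $c$ precedes $b$, and $0$ if $a,b,c$ are not distinct. For every $(a,b,c,d)\in[n]^4$, with repeated entries allowed, let
\begin{align*}
[a;b,c,d]&:=\tau_a(b,c)+\tau_a(c,d)+\tau_a(d,b),\\
s(a,b,c,d)&:=[a;b,c,d]+[b;a,d,c]-[c;d,a,b]-[d;c,b,a].
\end{align*}
\end{defbox}

If $a,b,c,d$ are distinct, then $[a;b,c,d]$ is $+1$ when $b,c,d$ occur in this cyclic order in $\pi(a)$, and $-1$ otherwise. On such tuples, therefore, $s$ does not depend on where the lists start.

A bracket changes sign when two of its last three entries are exchanged, so it vanishes when two of them are equal. Substituting in the definition of $s$, we get, for all vertices $a,b,c,d,i$,
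\begin{gather}
s(b,a,c,d)=s(a,b,d,c)=s(c,d,a,b)=-s(a,b,c,d),\label{eq:sym}\\
s(a,i,i,d)=[i;a,d,i]-[i;d,a,i]=2\tau_i(a,d).\label{eq:adj}
\end{gather}

\begin{defbox}{The set $\X$ and the number $m$}
Let $\X$ be the set of tuples in $[n]^4$ with distinct entries and nonzero sign. A pair $\{ab,cd\}$ of disjoint edges is {\em active} if $(a,b,c,d)\in\X$. By~\eqref{eq:sym}, this does not depend on how the pair is written. Let $m$ be the number of active pairs.
\end{defbox}

\begin{lemma}\label{lem:count}
$m\le\boxtimes(\Pi)+3\nr(\Pi)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
A quad on $\{a,b,c,d\}$ contains three pairs of disjoint edges. Let $t_a,t_b,t_c,t_d$ be the four brackets in the definition of $s(a,b,c,d)$, in order. Brackets are unchanged by cyclic shifts of their last three entries, so the three pairs have signs
\begin{align*}
s(a,b,c,d)&=t_a+t_b-t_c-t_d,\\
s(a,c,d,b)&=t_a+t_c-t_d-t_b,\\
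s(a,d,b,c)&=t_a+t_d-t_b-t_c.
\end{align*}
Suppose that the quad is realizable. By Observation~\ref{obs:k4}, after renaming its vertices and possibly reversing all its rotations (which negates all signs), it is one of the following.
\[
\begin{array}{l|cccc|c}
 &\pi(a)&\pi(b)&\pi(c)&\pi(d)&(t_a,t_b,t_c,t_d)\\ \hline
\text{no crossing}&(b,c,d)&(a,d,c)&(d,a,b)&(c,b,a)&(1,1,1,1)\\
\text{one crossing}&(b,c,d)&(c,d,a)&(d,a,b)&(a,b,c)&(1,-1,1,-1)
\end{array}
\]
In the first case no pair is active, and in the second only $\{ac,bd\}$ is. A non-realizable quad has at most three active pairs.
\end{proof}

\subsection{The two propositions}

Call a polynomial {\em small} if it has degree at most $r-2$ in each variable.

\begin{proposition}\label{pro:zero}
No nonzero small polynomial vanishes on $\X$.
\end{proposition}

\begin{proposition}\label{pro:exists}
If $m<\binom r2^2$, then some nonzero small polynomial vanishes on $\X$.
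\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{pro:zero} and~\ref{pro:exists}]
By Section~\ref{sub:settings} we may take $n=2r+1\ge5$. The propositions give $m\ge\binom r2^2=Z(n)$, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{The identity}\label{sec:id}

Each proposition comes from a single application of the next lemma.

\begin{defbox}{Weights}
A vertex $v$ has weight $w_v:=(-1)^v\binom{n-1}{v-1}$, and a tuple $x=(a,b,c,d)$ has weight $w(x):=w_aw_bw_cw_d$. All weights are nonzero.
\end{defbox}

\begin{lemma}\label{lem:id}
Let $f:[n]^4\to\mathbb R$ be a sum of functions, each depending on at most three of the four coordinates. If $G$ is a polynomial of degree at most $n-2$ in each variable, then
\[
\sum_{x\in[n]^4}w(x)f(x)G(x)=0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
For a polynomial $g$ in one variable, $\sum_vw_vg(v)$ is, up to sign, an $(n-1)$st finite difference of $g$. So it is zero if $\deg g\le n-2$. By linearity we may assume that $f$ does not depend on one of the coordinates. Now sum over that coordinate first.
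\end{proof}

The lemma applies to $f=s$, because $s$ is a sum of twelve terms such as $\pm\tau_a(b,c)$.

\section{Proof of Proposition~\ref{pro:zero}}\label{sec:zero}

Suppose that a nonzero small polynomial $P$ vanishes on $\X$. We will build a sum that is zero by Lemma~\ref{lem:id}, yet has exactly one nonzero term.

\step{1}{Choosing the term.}

Since $b\ne c$ on $\X$, we may cancel any factors $b-c$ from $P$. So we may assume that $P(a,b,b,d)$ is not the zero polynomial. Then
\[
(a-b)(a-d)(b-d)\,P(a,b,b,d)
\]
is a nonzero polynomial of degree at most $2r-2<n$ in each variable, and so it does not vanish on all of $[n]^3$. Hence there are distinct vertices $i,j,k$ with
\[
P(j,i,i,k)\ne0.
\]
Choose them so that the arc of $\pi(i)$ that runs forward from $j$ to $k$, ends included, is as short as possible.

At most $2r-2$ elements of $\pi(i)$ lie outside this arc. We can therefore write $\pi(i)$ as a list with at most $r-1$ elements before the arc and at most $r-1$ after it:
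\[
\pi(i)=(v_1,\dots,v_{2r}),\qquad j=v_p,\quad k=v_q,\qquad p\le r<q.
\]
We use this list to define $\tau_i$. Recall that this choice does not affect $\X$.

\step{2}{Building the sum.}

Let
\begin{align*}
A(t)&:=\prod_{h<p}(t-v_h),& B(t)&:=\prod_{h\le r}(t-v_h),\\
D(t)&:=\prod_{h>q}(t-v_h),& C(t)&:=\prod_{h>r}(t-v_h),
\end{align*}
and
\[
H:=(a-c)(a-d)(b-d)\,A(a)B(b)C(c)D(d).
\]
Here $A$ and $D$ have degree at most $r-1$, while $B$ and $C$ have degree $r$. So $H$ has degree at most $r+1$ in each variable, and $PH$ has degree at most $2r-1=n-2$ in each variable.

For $x=(a,b,c,d)$, let $f(x):=s(x)+2$ if $b=c$, and $f(x):=s(x)$ otherwise. Since $f-s$ depends only on $b$ and $c$, Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:one}
\sum_{x\in[n]^4}w(x)f(x)P(x)H(x)=0.
\end{equation}

\step{3}{The only nonzero term in~\eqref{eq:one} is the one with $x=(j,i,i,k)$.}

Suppose that the term of $x=(a,b,c,d)$ is nonzero. From $H(x)\ne0$ we get $a\ne c$, $a\ne d$ and $b\ne d$. If also $b\ne c$, then $s(x)=f(x)\ne0$, and so $a\ne b$ and $c\ne d$ by~\eqref{eq:sym}. But then $x\in\X$ and $P(x)=0$, which is impossible. Thus $b=c$. Every vertex other than $i$ is a root of $B$ or of $C$, so $b=c=i$.

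Now $a,d,i$ are distinct, say $a=v_{p'}$ and $d=v_{q'}$. Since $A(a)D(d)\ne0$, we have $p\le p'$ and $q'\le q$. By~\eqref{eq:adj}, $f(x)=2\tau_i(a,d)+2$, which is nonzero only if $p'<q'$. Therefore
\[
p\le p'<q'\le q,
\]
that is, the arc from $a$ to $d$ lies within the arc from $j$ to $k$. As $P(a,i,i,d)\ne0$, the minimality in Step~1 forces $a=j$ and $d=k$.

Conversely, at $x=(j,i,i,k)$ we have $f(x)=4$ and $P(x)\ne0$, and no factor of $H$ vanishes. So exactly one term in~\eqref{eq:one} is nonzero, a contradiction.\qed

\section{Proof of Proposition~\ref{pro:exists}}\label{sec:exists}

We follow Balko~\cite{Balko}. Let $\Sy$ be the space of small polynomials that are invariant under each of the exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$. Such a polynomial has one free coefficient for each monomial $a^\alpha b^\beta c^\gamma d^\delta$ with $0\le\alpha\le\beta\le r-2$ and $0\le\gamma\le\delta\le r-2$. Hence $\dim\Sy=\binom r2^2$. Let
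\[
L:=(a-b)(a-c)(a-d)(b-c)(b-d)(c-d),\qquad \mu(x):=w(x)s(x)L(x).
\]
Then $\mu(x)\ne0$ exactly when $x\in\X$.

The polynomial $L$ changes sign under every transposition of its variables. So by~\eqref{eq:sym}, $\mu$ is invariant under $a\leftrightarrow b$ and under $c\leftrightarrow d$, while $\mu(c,d,a,b)=-\mu(a,b,c,d)$. Thus $\mu$ is positive at four of the eight tuples that represent an active pair, and each $P\in\Sy$ takes a common value at these four.

Requiring $P\in\Sy$ to vanish wherever $\mu>0$ therefore imposes only $m$ homogeneous linear conditions. Since $m<\dim\Sy$, some nonzero $P$ satisfies them. The polynomial $LP^2$ has degree at most $3+2(r-2)=n-2$ in each variable, so Lemma~\ref{lem:id} with $f=s$ gives
\[
\sum_{x\in\X}\mu(x)P(x)^2=0.
\]
No term of this sum is positive. Hence every term is zero, and $P$ vanishes on $\X$.\qed

\section{Concluding remarks}

Archdeacon conjectured that the coefficient $3$ in Theorem~\ref{thm:main} can be replaced by $1$; see~\cite{CZ} for partial results. Our argument does not settle this. All three pairs of disjoint edges in a non-realizable quad are active~\cite{Salazar}, so Lemma~\ref{lem:count} is in fact an equality.

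Nor do we recover the theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}. When adjacent edges may cross, the order at a vertex is replaced by an arbitrary tournament, and the shortest arc of Section~\ref{sec:zero} is no longer available. It would be interesting to find a substitute for it.

\end{document}
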